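# A short proof of the invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Williams proved that processes which obey the definition of a semimartingale reflecting Brownian motion (SRBM) up to vanishing errors are $C$-tight and, under a martingale condition, have only SRBMs as limit points. Their domains may be unbounded and have corners, and their directions of reflection are oblique and variable. We give a short proof of this theorem in its full generality. The main step is a global oscillation inequality, obtained by looking backward from the end of a path through a small, fixed amount of pushing. It needs no induction on the number of faces and no localization, and it gives tightness directly.

*AMS subject classifications.* 60F17, 60J60, 60K25.

*Key words and phrases.* Semimartingale reflecting Brownian motion, invariance principle, oscillation inequality, Skorokhod problem, piecewise smooth domain.

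## 1. Introduction

Semimartingale reflecting Brownian motions (SRBMs) arise as limits of heavily loaded stochastic networks. A rescaled network typically satisfies the equations of an SRBM only approximately, and the associated Skorokhod problem need not have unique solutions. One therefore cannot, in general, pass to the limit through a continuous reflection map. An *invariance principle* takes the place of such a map: it shows that approximate solutions are tight and identifies their limit points.

For an orthant with constant directions of reflection, weak existence and uniqueness of SRBMs were settled by Taylor and Williams [12], and the invariance principle is due to Williams [13]. Existence and uniqueness results were obtained for convex polyhedrons by Dai and Williams [5] and for bounded piecewise smooth domains by Dupuis and Ishii [6]. Kang and Williams [8, Theorem 4.3] established the invariance principle for possibly unbounded piecewise smooth domains with variable directions of reflection. That theorem is the subject of this paper, and we know of no other proof of it in that generality.

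The difficulty is to show that the boundary cannot push much while the driving path moves little. Oscillation inequalities of this kind go back to Bernard and El Kharroubi [1] and were developed in [4, 5, 13]. The one in [8] is proved by induction on the number of faces that the path approaches, and it applies only to paths confined to a small ball. A second argument, with nested stopping times, is then needed to verify the confinement and to control the errors in the directions of reflection.

We replace both arguments by one observation. Suppose that the driving path is constant and that the reflected path ends at a point $p$. Consider only the last $r$ units of pushing. During this stretch the path stays within distance $r$ of $p$, so for small $r$ only the faces through $p$ can act. By hypothesis, there is an average $N$ of the inward normals at $p$ along which each of these faces pushes at a rate bounded below by a positive constant. Hence the stretch began behind $p$, in the direction $N$, by a fixed fraction of $r$. But the domain contains no such point within distance $r$ of $p$. Passing to a subsequence makes this argument work for approximate solutions, uniformly over the domain.

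Several ideas are borrowed. The general plan (an oscillation inequality, then tightness, then identification of limits) is that of [8, 13]. Testing the equation against an average of normals at a nearby intersection of faces is the computation in Case 1 of the proof of Theorem 4.1 of [8], a proof whose authors credit [5]. Using the amount of pushing as a clock, together with compactness, is familiar from Kurtz [9] and from Costantini and Kurtz [3], who construct reflecting diffusions in piecewise smooth domains in this way. Kushner [10, Chapter 3] argues by contradiction that reflection terms are asymptotically continuous in polyhedral domains. Our contribution is to anchor the estimate at the terminal point and to choose the amount of pushing after the nearby faces have been identified. This is what removes the induction and the localization.

Sections 2 and 3 recall the definition and the assumptions from [8]. Section 4 contains the oscillation inequality, the tightness result and the invariance principle. An elementary fact about Stieltjes integrals is proved in the Appendix. Only textbook results on weak convergence and martingales are quoted in the proofs.

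### 1.1. Notation, terminology and preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. For $S\subset\mathbb R^d$, let $U_r(S)=\{z:\operatorname{dist}(z,S)\le r\}$, with $\operatorname{dist}(z,\varnothing)=\infty$. A domain is a connected open set.

All paths are right continuous with finite left limits (r.c.l.l.), and $D([0,\infty),\mathbb R^k)$ carries the Skorokhod $J_1$-topology. For a path $x$, put $\Delta x(t)=x(t)-x(t-)$ and

$$
\operatorname{Osc}(x,[s,t])=\sup_{u,v\in[s,t]}\|x(v)-x(u)\|,\qquad
m_T(x,\lambda)=\sup_{\substack{0\le s<t\le T\\ t-s\le\lambda}}\operatorname{Osc}(x,[s,t]).
$$

Let $\mathcal V(x)(t)$ be $\|x(0)\|$ plus the total variation of $x$ on $[0,t]$. Convergence of processes to $\mathbf 0$ in probability is understood uniformly on compact intervals, and $\Rightarrow$ denotes convergence in distribution. A sequence of processes is *$C$-tight* if it is tight and all its weak limit points have almost surely continuous paths.

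**Proposition 1.1.** *A sequence of processes $\{V^n\}$ is $C$-tight if and only if $\{V^n(0)\}$ is tight and, for all $T,\varepsilon>0$,*

$$
\lim_{\lambda\downarrow0}\ \limsup_{n\to\infty}P^n\{m_T(V^n,\lambda)>\varepsilon\}=0 .
$$

*Proof.* Proposition VI.3.26 of [7] is this statement with tightness of $\{\sup_{t\le T}\|V^n(t)\|\}$, for every $T$, in place of tightness of $\{V^n(0)\}$. The two forms are equivalent because $\sup_{t\le T}\|x(t)\|\le\|x(0)\|+\lceil T/\lambda\rceil\, m_T(x,\lambda)$. $\square$

It follows that $C$-tightness is preserved by forming vectors and by adding processes that tend to $\mathbf 0$ in probability. Also, the largest jump on $(0,T]$ of a $C$-tight sequence tends to zero in probability.

An *$\{\mathcal F_t\}$-Brownian motion* with drift $\mu$, covariance matrix $\Gamma$ and initial distribution $\nu$ is an $\{\mathcal F_t\}$-adapted Brownian motion $X$ with these parameters such that $M(t)=X(t)-X(0)-\mu t$ and all the processes $M_i(t)M_j(t)-\Gamma_{ij}t$ are $\{\mathcal F_t\}$-martingales.

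## 2. Definition of an SRBM

Let $\mathcal I=\{1,\dots,\mathbf I\}$, and let $G=\bigcap_{i\in\mathcal I}G_i$ be a nonempty domain in $\mathbb R^d$. Define the closed, possibly empty, *faces* $F_i$ and the index sets $\mathcal I(z)$ by

$$
F_i=\partial G_i\cap\partial G,\qquad \mathcal I(z)=\{i\in\mathcal I: z\in\partial G_i\}.
$$

Fix vector fields $\gamma^i:\mathbb R^d\to\mathbb R^d$ for $i\in\mathcal I$, a vector $\mu\in\mathbb R^d$, a symmetric, strictly positive definite $d\times d$ matrix $\Gamma$, and a probability measure $\nu$ on $\overline G$.

**Definition 2.1.** An *extended SRBM* with data $(G,\mu,\Gamma,\{\gamma^i\},\nu)$ is an adapted triple $(W,X,Y)$, with values in $\mathbb R^d\times\mathbb R^d\times\mathbb R^{\mathbf I}$, on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},P)$, such that:

(i) almost surely, $W(t)=X(t)+\sum_{i\in\mathcal I}\int_{(0,t]}\gamma^i(W(s))\,dY_i(s)$ for all $t\ge0$;

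(ii) almost surely, $W$ is continuous and takes its values in $\overline G$;

(iii) $X$ is an $\{\mathcal F_t\}$-Brownian motion with drift $\mu$, covariance matrix $\Gamma$ and initial distribution $\nu$;

(iv) almost surely, each $Y_i$ is continuous and nondecreasing, $Y_i(0)=0$, and $Y_i(t)=\int_{(0,t]}1_{\{W(s)\in F_i\}}\,dY_i(s)$ for all $t\ge0$.

The component $W$ is then called an *SRBM* with these data.

## 3. Assumptions on the domain and the reflection vector fields

The following assumptions are those of [8] and are in force from now on.

### 3.1. Assumptions on the domain $G$

**(A1)** Each $G_i$ is a nonempty domain, different from $\mathbb R^d$, with $C^1$ boundary. Its inward unit normal field is denoted by $n^i$.

**(A2)** For each $\varepsilon\in(0,1)$ there is $R(\varepsilon)>0$ such that $\langle n^i(z),q-z\rangle\ge-\varepsilon\|q-z\|$ whenever $i\in\mathcal I$, $z\in F_i$, $q\in\overline G$ and $\|q-z\|<R(\varepsilon)$.

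**(A3)** With the convention $\sup\varnothing=0$,

$$
D(r)=\max_{\varnothing\ne\mathcal J\subset\mathcal I}\ \sup\Big\{\operatorname{dist}\Big(p,\bigcap_{j\in\mathcal J}F_j\Big):p\in\bigcap_{j\in\mathcal J}U_r(F_j)\Big\}\longrightarrow0\qquad\text{as } r\downarrow0 .
$$

### 3.2. Assumptions on the reflection vector fields $\{\gamma^i\}$

**(A4)** There is $L>0$ such that each $\gamma^i$ is $L$-Lipschitz on $\mathbb R^d$, and $\|\gamma^i\|\equiv1$.

**(A5)** There is $a\in(0,1)$ such that, for each $z\in\partial G$, there are probability vectors $(b_i(z))_{i\in\mathcal I(z)}$ and $(c_i(z))_{i\in\mathcal I(z)}$ satisfying, for all $j\in\mathcal I(z)$,

$$
\text{(i) }\Big\langle\sum_{i\in\mathcal I(z)}b_i(z)n^i(z),\gamma^j(z)\Big\rangle\ge a,\qquad
\text{(ii) }\Big\langle\sum_{i\in\mathcal I(z)}c_i(z)\gamma^i(z),n^j(z)\Big\rangle\ge a .
$$

Part (ii) of (A5) will not be needed. For $z\in\partial G$, set $N(z)=\sum_{i\in\mathcal I(z)}b_i(z)n^i(z)$, so that $\|N(z)\|\le1$. By (A4) and (A5)(i),

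$$
\langle N(z),\gamma^j(q)\rangle\ge a-L\|q-z\|\qquad\text{for } j\in\mathcal I(z),\ q\in\mathbb R^d. \tag{1}
$$

Averaging (A2) over $i\in\mathcal I(z)$ with the weights $b_i(z)$ gives

$$
\langle N(z),z-q\rangle\le\tfrac a2\|z-q\|\qquad\text{for } q\in\overline G,\ \|z-q\|<R(a/2). \tag{2}
$$

## 4. Invariance principle

We first prove a deterministic oscillation inequality (Theorem 4.1). From it we deduce tightness (Theorem 4.2), and we then identify the limit points (Theorem 4.3).

### 4.1. Oscillation inequality

**Theorem 4.1 (Oscillation inequality).** *For every $\varepsilon>0$ there is $\theta=\theta(\varepsilon)>0$, depending only on $\varepsilon$, $G$ and $\{\gamma^i\}$, with the following property. Let $w,x:[s,t]\to\mathbb R^d$ and $y:[s,t]\to\mathbb R^{\mathbf I}$ be r.c.l.l., and suppose that:*

(a) *$w(u)\in U_\theta(G)$ for all $u\in[s,t]$;*

(b) *for all $u\in[s,t]$,*

$$
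w(u)=w(s)+x(u)-x(s)+\sum_{i\in\mathcal I}\int_{(s,u]}g_i(v)\,dy_i(v),
$$

*where the $g_i$ are Borel functions with $\|g_i(v)\|=1$ and $\|g_i(v)-\gamma^i(w(v))\|\le\theta$ for $v\in(s,t]$;*

(c) *each $y_i$ is nondecreasing with jumps at most $\theta$, and $w(u)\in U_\theta(F_i)$ for $dy_i$-almost every $u\in(s,t]$;*

(d) *$\operatorname{Osc}(x,[s,t])\le\theta$.*

*Then $\operatorname{Osc}(w,[s,t])\le\varepsilon$ and $\operatorname{Osc}(y,[s,t])\le\varepsilon$.*

*Proof.* Write $\ell=\sum_iy_i$ for the total pushing. Under (b)–(d), for $s\le u\le v\le t$,

$$
\|y(v)-y(u)\|\le\ell(v)-\ell(u),\qquad \|w(v)-w(u)\|\le\theta+\ell(v)-\ell(u). \tag{3}
$$

Suppose that the theorem fails for some $\varepsilon$. For each $k\ge1$, take a counterexample $(w^k,x^k,y^k,g^k)$ on an interval $[s_k,t_k]$ with $\theta=1/k$. By (3), $\ell^k(t_k)-\ell^k(s_k)>\varepsilon-1/k$. In what follows $k$ is large, and $o(1)$ refers to $k\to\infty$.

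Let $p_k=w^k(t_k)$. After passing to a subsequence, we may assume that $\operatorname{dist}(p_k,F_i)\to d_i\in[0,\infty]$ for every $i$. Put $\mathcal J=\{i:d_i=0\}$, and fix $r>0$ such that

$$
r<\min\Big\{\frac\varepsilon2,\ R(a/2),\ \frac a{2L}\Big\}\qquad\text{and}\qquad r<d_i\ \text{ for all } i\notin\mathcal J. \tag{4}
$$

*The last $r$ units of pushing.* Let $u_k=\inf\{u\in[s_k,t_k]:\ell^k(t_k)-\ell^k(u)\le r\}$. By right continuity, $\ell^k(t_k)-\ell^k(u_k)\le r$. Hence $u_k>s_k$ and $\ell^k(t_k)-\ell^k(u_k-)\ge r$. Since the jumps of $\ell^k$ are at most $\mathbf I/k$, this and (3) give

$$
\ell^k(t_k)-\ell^k(u_k)\to r,\qquad \sup_{u\in[u_k,t_k]}\|w^k(u)-p_k\|\le r+1/k. \tag{5}
$$

If $i\notin\mathcal J$, then $d_i>r$, so $w^k$ avoids $U_{1/k}(F_i)$ on $[u_k,t_k]$. By (c), $y^k_i$ is constant there. Thus all the pushing on $(u_k,t_k]$ comes from indices in $\mathcal J$, and in particular $\mathcal J\ne\varnothing$. By (A3) there are points

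$$
z_k\in\bigcap_{j\in\mathcal J}F_j\qquad\text{with}\qquad\|z_k-p_k\|\to0 .
$$

Note that $\mathcal J\subset\mathcal I(z_k)$. We estimate $A_k=\langle N(z_k),\,p_k-w^k(u_k)\rangle$ in two ways.

*Lower bound.* By (1), (b) and (5), we have $\langle N(z_k),g^k_j(u)\rangle\ge a-Lr-o(1)$, uniformly in $j\in\mathcal J$ and $u\in(u_k,t_k]$. Therefore, by (b), (d) and (5),

$$
A_k\ge-\frac1k+\sum_{j\in\mathcal J}\int_{(u_k,t_k]}\langle N(z_k),g_j^k(u)\rangle\,dy_j^k(u)\ge(a-Lr)\,r-o(1).
$$

*Upper bound.* By (a), there is $q_k\in\overline G$ within distance $1/k$ of $w^k(u_k)$. By (5) and (4), $\|z_k-q_k\|\le r+o(1)<R(a/2)$. Hence (2) gives

$$
A_k=\langle N(z_k),z_k-q_k\rangle+o(1)\le\frac a2\,r+o(1).
$$

The two bounds imply $a-Lr\le a/2$, which contradicts (4). $\square$

**Remark.** Unlike Theorem 4.1 of [8], this result provides no explicit modulus, and none is needed below. On the other hand, it does not confine $w$ to a ball, and it allows errors in the directions of reflection. These two features make the next step short.

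### 4.2. $C$-tightness result

The approximating processes are subject to the following hypothesis, which is Assumption 4.1 of [8].

**Assumption 4.1.** For each $n\ge1$ there are a constant $\delta^n>0$ and, on a probability space $(\Omega^n,\mathcal F^n,P^n)$, $d$-dimensional processes $W^n,\widetilde W^n,X^n,\alpha^n$ and $\mathbf I$-dimensional processes $Y^n,\widetilde Y^n,\beta^n$ with the following properties. Properties (i)–(iii) hold $P^n$-almost surely, for all $t\ge0$.

(i) $W^n=\widetilde W^n+\alpha^n$ and $\widetilde W^n(t)\in U_{\delta^n}(G)$.

(ii) For some Borel functions $\gamma^{i,n}:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ with $\|\gamma^{i,n}\|\equiv1$,

$$
W^n(t)=X^n(t)+\sum_{i\in\mathcal I}\int_{(0,t]}\gamma^{i,n}(W^n(s-),W^n(s))\,dY^n_i(s).
$$

(iii) $Y^n=\widetilde Y^n+\beta^n$, where $\beta^n$ is locally of bounded variation. Each $\widetilde Y^n_i$ starts at $0$, is nondecreasing, has jumps at most $\delta^n$, and satisfies

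$$
\widetilde Y_i^n(t)=\int_{(0,t]}1_{\{\widetilde W^n(s)\in U_{\delta^n}(F_i)\}}\,d\widetilde Y_i^n(s).
$$

(iv) $\delta^n\to0$. For every $\theta>0$ there are $\eta_\theta>0$ and $n_\theta$ such that $\|\gamma^{i,n}(q,p)-\gamma^i(p)\|<\theta$ whenever $i\in\mathcal I$, $\|p-q\|<\eta_\theta$ and $n\ge n_\theta$.

(v) $\alpha^n\to\mathbf 0$ and $\mathcal V(\beta^n)\to\mathbf 0$ in probability.

(vi) $\{X^n\}$ is $C$-tight.

**Theorem 4.2 ($C$-tightness).** *Under Assumption 4.1, the sequence $\mathcal Z^n=(W^n,X^n,Y^n)$ is $C$-tight.*

*Proof.* Put $g_i^n(s)=\gamma^{i,n}(W^n(s-),W^n(s))$ and $\widehat X^n=X^n+\sum_i\int_{(0,\cdot]}g_i^n\,d\beta_i^n$. Then

$$
W^n=\widehat X^n+\sum_{i\in\mathcal I}\int_{(0,\cdot]}g_i^n\,d\widetilde Y_i^n,\qquad \|\widehat X^n(t)-X^n(t)\|\le\mathbf I\,\mathcal V(\beta^n)(t). \tag{6}
$$

By (v) and (vi), $\{\widehat X^n\}$ is $C$-tight. For $T,\theta>0$, define the event

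$$
H^n_{T,\theta}=\Big\{\delta^n+\sup_{t\le T}\|\alpha^n(t)\|\le\theta,\quad\sup_{0<t\le T}\|\Delta W^n(t)\|<\eta_\theta\Big\}.
$$

Since $\|\Delta W^n\|\le\|\Delta\widehat X^n\|+\mathbf I\delta^n$, we have $P^n(H^n_{T,\theta})\to1$.

Let $n\ge n_\theta$. Almost surely on $H^n_{T,\theta}$, the paths $(W^n,\widehat X^n,\widetilde Y^n)$ and directions $g_i^n$ satisfy (a)–(c) of Theorem 4.1 on every subinterval of $[0,T]$. Indeed, (a) and (c) follow from (i), (iii) and the first inequality defining $H^n_{T,\theta}$. Condition (b) follows from (6), (iv) and the second inequality.

Given $\varepsilon>0$, take $\theta=\theta(\varepsilon)$. Theorem 4.1 yields, for every $\lambda>0$,

$$
\limsup_{n\to\infty}P^n\{m_T(W^n,\lambda)\vee m_T(\widetilde Y^n,\lambda)>\varepsilon\}\le\limsup_{n\to\infty}P^n\{m_T(\widehat X^n,\lambda)>\theta\}.
$$

The right side tends to zero as $\lambda\downarrow0$. As $W^n(0)=X^n(0)$ and $\widetilde Y^n(0)=0$, Proposition 1.1 shows that $\{W^n\}$ and $\{\widetilde Y^n\}$ are $C$-tight. By (v) and (vi), so is $\{\mathcal Z^n\}$. $\square$

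### 4.3. Invariance principle for SRBMs

We can now prove the theorem of Kang and Williams [8, Theorem 4.3].

**Theorem 4.3 (Invariance principle).** *Under Assumption 4.1, the sequence $\mathcal Z^n=(W^n,X^n,Y^n)$ is $C$-tight. Each weak limit point $\mathcal Z=(W,X,Y)$ is continuous and satisfies* (i), (ii) *and* (iv) *of Definition 2.1, with $\mathcal F_t=\sigma\{\mathcal Z(s):s\le t\}$. Consider the further conditions:*

(vi)′ *$X^n$ converges in distribution to a Brownian motion with drift $\mu$, covariance matrix $\Gamma$ and initial distribution $\nu$;*

(vii) *for every weak limit point $\mathcal Z$, the process $X(t)-X(0)-\mu t$ is an $\{\mathcal F_t\}$-martingale;*

(viii) *all SRBMs with data $(G,\mu,\Gamma,\{\gamma^i\},\nu)$ have the same law.*

*If* (vi)′ *and* (vii) *hold, then every weak limit point is an extended SRBM with these data. If* (viii) *holds as well, then $W^n\Rightarrow W$, where $W$ is an SRBM with these data.*

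*Proof.* Theorem 4.2 gives $C$-tightness. Let $\mathcal Z^n\Rightarrow\mathcal Z$ along a subsequence, so that $\mathcal Z$ is almost surely continuous. By (v), also $(W^n,X^n,\widetilde Y^n)\Rightarrow\mathcal Z$ along this subsequence.

Let $\mathcal S$ be the set of r.c.l.l. paths $(w,x,y)$ such that $y(0)=0$ and each $y_i$ is nondecreasing. This set is closed and carries the law of each $(W^n,X^n,\widetilde Y^n)$, so it carries the law of $\mathcal Z$. Put $f_i=1\wedge\operatorname{dist}(\cdot,F_i)$. For $t>0$, define on $\mathcal S$

$$
\Psi_t(w,x,y)=\operatorname{dist}(w(t),G)+\Big\|w(t)-x(t)-\sum_{i\in\mathcal I}\int_{(0,t]}\gamma^i(w)\,dy_i\Big\|+\sum_{i\in\mathcal I}\int_{(0,t]}f_i(w)\,dy_i .
$$

Let $\theta>0$ and $n\ge n_\theta$. By (6) and the properties (a)–(c) verified in the preceding proof, almost surely on $H^n_{t,\theta}$,

$$
\Psi_t(W^n,X^n,\widetilde Y^n)\le\theta+\mathbf I\,\mathcal V(\beta^n)(t)+2\theta\sum_{i\in\mathcal I}\widetilde Y_i^n(t).
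$$

Here $P^n(H^n_{t,\theta})\to1$, the sequence $\{\widetilde Y^n(t)\}$ is tight, and $\theta$ is arbitrary. Hence $\Psi_t(W^n,X^n,\widetilde Y^n)\to0$ in probability.

By Lemma A.1, $\Psi_t$ is Borel measurable and is continuous at each continuous path in $\mathcal S$. The continuous mapping theorem [2, Theorem 2.7] therefore gives $\Psi_t(\mathcal Z)=0$ almost surely. By continuity in $t$, this holds almost surely for all $t\ge0$ simultaneously. Since $f_i>0$ off the closed set $F_i$, the vanishing of the three terms of $\Psi_t$ gives (ii), (i) and (iv) of Definition 2.1, respectively.

Now assume (vi)′ and (vii). Then $X$ is a Brownian motion with the stated parameters, and $M(t)=X(t)-X(0)-\mu t$ is a continuous, square integrable $\{\mathcal F_t\}$-martingale. Its quadratic covariations are limits in probability of sums of products of increments, so they do not depend on the filtration and equal $\Gamma_{ij}t$. Thus $M_i(t)M_j(t)-\Gamma_{ij}t$ is an $\{\mathcal F_t\}$-martingale [11, Chapter IV, Section 1]. This proves (iii) of Definition 2.1.

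Finally, every subsequence of $\{W^n\}$ has a further subsequence along which $\mathcal Z^n$ converges, and along which $W^n$ therefore converges to an SRBM. Under (viii) all these limits have the same law, so the whole sequence $\{W^n\}$ converges. $\square$

## Appendix: An auxiliary lemma

The following standard fact plays the role of Lemma A.4 of [8].

**Lemma A.1.** *Let $f:\mathbb R^d\to\mathbb R$ be bounded and continuous, let $t>0$, and let $i\in\mathcal I$. The map $(w,x,y)\mapsto\int_{(0,t]}f(w)\,dy_i$ is Borel measurable on $\mathcal S$ and is continuous at each continuous path in $\mathcal S$.*

*Proof.* By right continuity of $w$ and bounded convergence, the map is the pointwise limit, as $m\to\infty$, of the Borel maps

$$
\sum_{k=1}^m f\big(w(kt/m)\big)\,\big[y_i(kt/m)-y_i((k-1)t/m)\big].
$$

Now let $(w^k,x^k,y^k)\to(w,x,y)$ in $\mathcal S$, with a continuous limit. The convergence is then uniform on $[0,t]$. Hence $f(w^k)\to f(w)$ uniformly on $[0,t]$. Also, $dy_i^k\to dy_i$ weakly as finite measures on $[0,t]$, because their distribution functions converge. Since $f(w(\cdot))$ is continuous,

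$$
\Big|\int_{(0,t]}f(w^k)\,dy_i^k-\int_{(0,t]}f(w)\,dy_i\Big|
\le y_i^k(t)\sup_{[0,t]}|f(w^k)-f(w)|+\Big|\int_{(0,t]}f(w)\,d(y_i^k-y_i)\Big|\to0 .\qquad\square
$$
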